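# Short Proofs for Enumeration with Constant-Depth Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Creignou, Durand and Vollmer showed that the models of a 2-CNF formula can be enumerated by memoryless $\mathbf{AC}^0$ circuits after polynomial-time precomputation, and that no amount of memory can replace the precomputation. We give a proof whose core is a single chain of set inclusions. We also shorten the proof of their memory hierarchy, and we remove the hypothesis $\mathbf{NP}\neq\mathbf{PSPACE}$ from their separation for classes with precomputation.

## 1 Introduction

An enumeration problem asks for all solutions of an instance. Since there may be exponentially many, efficiency is usually measured by the delay between consecutive outputs, and the standard tractable class is $\mathbf{DelayP}$, polynomial delay [12]. Creignou, Durand and Vollmer [6] refined this class by requiring each solution to be computed from its predecessor by a constant-depth circuit, possibly with the help of precomputation or auxiliary memory.

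Their main algorithmic theorem concerns Krom (2-CNF) formulas: precomputation without memory suffices to enumerate the models, while memory without precomputation does not. Their algorithm builds the implication graph on the literals, contracts its strongly connected components, sorts it topologically, and extracts an order and a polarity for the variables. Correctness is proved by examining nine ways in which an arc might be violated. (All comparisons refer to the arXiv version of [6]. We have not compared our proofs with the journal version.)

We prove the same theorem with no contraction, no special order and no case analysis. We complement variables so that the all-zero assignment is a model, which turns every clause into an implication or a negative clause. The next model is then found by squeezing a candidate between a prefix of that model and the model itself.

Both ingredients are classical. The renaming of a satisfiable 2-CNF into a Horn formula is well known, and Wild [17] uses it for enumeration, followed by a contraction of components. The candidates are those of Ganter's NextClosure algorithm [9], and similar ones occur in [6]. Our contribution is to observe that these two ideas already give the circuit bound, starting from any model and any variable order. For fast sequential enumeration of Krom models, see Feder [7].

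The other main result of [6] is a strict hierarchy according to the amount of memory. There, constant and polynomial memory are separated by evaluating a tree of parity gates and searching through whole sequences of memory contents. We keep their idea of padding a hard solution with easy ones, but choose a hard solution that can be checked locally. It then suffices to examine one step of the enumeration.

Finally, [6] shows that constant memory helps in the presence of precomputation if $\mathbf{NP}\ne\mathbf{PSPACE}$, and asks for an unconditional proof. We give one. This last argument is included for its stronger conclusion and is not claimed to be simpler. The other proofs do not depend on it.

Sections 2 and 3 fix the notation and recall the classes. Section 4 treats Krom formulas, Section 5 contains the separations, and Section 6 lists some remaining questions.

## 2 Preliminaries

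We write $[n]=\{1,\dots,n\}$. For a computable, polynomially balanced relation $R$ on binary words, $\mathrm{Enum}\cdot R$ is the problem of listing $\mathrm{Sol}_R(x)=\{y: R(x,y)\}$ without repetition.

$\mathbf{AC}^0$ circuits have constant depth, polynomial size and unbounded fan-in. Our upper bounds are DLOGTIME-uniform, and our lower bounds hold even for non-uniform circuits. We use three standard facts.

- Functions whose bits are first-order definable from the input, with order and arithmetic on positions, are in uniform $\mathbf{AC}^0$ [4].
- In polynomial time one can find a model of a Krom formula or determine that there is none [3].
- Parity is not in non-uniform $\mathbf{AC}^0$ [1, 8].

For $x\in\{0,1\}^n$, let $p_i=x_1\oplus\dots\oplus x_i$, with $p_0=0$. Thus $p_n$ is the parity of $x$.

## 3 Delay Classes

**Definition** ([6]). An *$\mathbf{AC}^0$ enumerator* for $R$ consists of a precomputation $x\mapsto x^*$ and $\mathbf{AC}^0$ families $C$ and $D$. For each $x$ there must be a listing $y_1,\dots,y_k$ of $\mathrm{Sol}_R(x)$ and words $y_i^*=y_im_i$ such that

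- $C(x^*)=y_1^*$;
- $C(x^*,y_i^*)=y_{i+1}^*$ for $i<k$, and $C(x^*,y_k^*)=y_k^*$;
- $D(y_i^*)=y_i$ for all $i$.

The word $m_i$ is the *memory*. The class $\mathbf{Del}\cdot\mathbf{AC}^0$ requires $x^*=x$ and empty memory. The superscripts $\mathrm c$, $\mathrm P$ and $*$ allow memory of constant, polynomial and unrestricted length, respectively. The subscript $\mathbf P$ allows $x^*$ to be computed in polynomial time.

If there is no solution, the first call reports this. Our lower bounds use only instances that have solutions, so they do not depend on this convention.

## 4 Satisfiability of Krom Formulas

> **Enum-Krom-Sat**
> *Input:* a set $\Gamma$ of clauses with at most two literals each, over variables $v_1,\dots,v_n$
> *Output:* an enumeration of the models of $\Gamma$

**Theorem 1.** Enum-Krom-Sat $\in\mathbf{Del}_{\mathbf P}\cdot\mathbf{AC}^0\setminus\mathbf{Del}^*\cdot\mathbf{AC}^0$.

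*Proof.* Identify an assignment with the subset of $[n]$ that it makes true. Order subsets lexicographically: $Y<Z$ if the least element of the symmetric difference $Y\triangle Z$ lies in $Z$. In particular, $Y\subseteq Z$ implies $Y\le Z$.

The precomputation has two steps.

- Find a model $A$ of $\Gamma$, or record that there is none. Complement the variables in $A$ to obtain $\Gamma'$, so that $Y$ satisfies $\Gamma'$ iff $Y\triangle A$ satisfies $\Gamma$. Since $\emptyset$ satisfies $\Gamma'$, each clause of $\Gamma'$ is an implication $v_j\to v_k$ or has only negative literals.
- For each $j$, compute the set $T_j$ of indices reachable from $j$ along these implications, including $j$ itself.

We list the models of $\Gamma'$ in increasing order, starting with $\emptyset$. A model $Y$ is output as $Y\triangle A$, from which the next call recovers $Y$. That call proceeds as follows.

- For each $i\in[n]$, form the candidate
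$$Z_i=T_i\cup\bigcup_{j\in Y,\ j<i}T_j .$$
- Return the least candidate that is a model greater than $Y$. If there is none, return $Y$.

For correctness, it suffices to show that the next model $Y'$ after $Y$, if it exists, is a candidate. Let $i$ be the first position where $Y$ and $Y'$ differ, and put $S=Y'\cap[i]=(Y\cap[i-1])\cup\{i\}$. The candidate $Z_i$ is the closure of $S$ under the implications, and $Y'$ is closed under them. Hence
$$S\subseteq Z_i\subseteq Y'.$$
Now $Z_i$ satisfies the implications because it is closed, and it satisfies the negative clauses because it is a subset of the model $Y'$. The two inclusions also give $Z_i\cap[i]=S$, so $Y<Z_i\le Y'$. As $Y'$ is the next model, $Z_i=Y'$.

Given $A$, $\Gamma'$ and the sets $T_j$, each call is first-order definable. Membership in $Z_i$ takes one existential quantifier, and testing the clauses takes universal quantifiers. Comparing two sets takes an $\exists\forall$ formula, and selecting the least admissible candidate takes one further comparison with every candidate. So the call is in uniform $\mathbf{AC}^0$, and it uses no memory.

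For the lower bound, map $x\in\{0,1\}^n$ to the Krom formula on $v_0,\dots,v_n$ expressing
$$v_0=0,\qquad v_i=v_{i-1}\oplus x_i\quad(1\le i\le n).$$
Each equation for $i\ge1$ is a pair of 2-clauses whose signs depend only on the bit $x_i$, so the map is in $\mathbf{AC}^0$. The only model is $p_0p_1\cdots p_n$. Without precomputation, the first call of an enumerator would therefore compute parity in $\mathbf{AC}^0$, whatever memory is allowed. ∎

## 5 Separations of Delay Classes

### 5.1 Classes without Precomputation

**Theorem 2.** $\mathbf{Del}\cdot\mathbf{AC}^0\subsetneq\mathbf{Del}^{\mathrm c}\cdot\mathbf{AC}^0\subsetneq\mathbf{Del}^{\mathrm P}\cdot\mathbf{AC}^0\subsetneq\mathbf{DelayP}$.

*Proof.* The inclusions are immediate. The last one is strict by Theorem 1, since $\mathbf{Del}_{\mathbf P}\cdot\mathbf{AC}^0\subseteq\mathbf{DelayP}$.

For the other two, let $x\in\{0,1\}^n$ and $d_i=01^i0^{n-i}$, and define
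$$\mathrm{Sol}_{R_1}(x)=\{d_1,\dots,d_n,\ 1p_n\cdots p_n\},\qquad \mathrm{Sol}_{R_2}(x)=\{d_1,\dots,d_n,\ 1p_1\cdots p_n\},$$
where all words have length $n+1$. To enumerate these sets, output $d_1,\dots,d_n$ in order and then the remaining word. Together with $d_i$, store $p_i$ in the case of $R_1$, and $p_1\cdots p_i0^{n-i}$ in the case of $R_2$. Each update is a single exclusive-or. Thus $R_1$ can be enumerated with one bit of memory and $R_2$ with $n$ bits.

Suppose one of these problems has an enumerator with at most $c$ bits of memory, where $c$ is constant. Compute in parallel $C(x)$ and all $C(x,d_im)$ with $i\in[n]$ and $|m|\le c$, and keep the first $n+1$ bits of each result. This is an $\mathbf{AC}^0$ computation. The resulting list contains the solution beginning with 1, because that solution either comes first or follows some $d_i$. It remains to recognise this solution in the list.

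- For $R_1$ with $c=0$, every listed word is a solution, so we take any that begins with 1.
- For $R_2$ with any constant $c$, we take a word $1q_1\cdots q_n$ such that $q_1=x_1$ and $q_i=q_{i-1}\oplus x_i$ for all $i>1$.

In both cases the selection is in $\mathbf{AC}^0$ and the last bit of the selected word is $p_n$, a contradiction. Hence $\mathrm{Enum}\cdot R_1\notin\mathbf{Del}\cdot\mathbf{AC}^0$ and $\mathrm{Enum}\cdot R_2\notin\mathbf{Del}^{\mathrm c}\cdot\mathbf{AC}^0$. ∎

The argument for $R_2$ also rules out $O(\log n)$ bits of memory, since the list still has polynomial length.

### 5.2 Classes with Precomputation

Precomputation solves $R_1$ and $R_2$ outright, so we now put exponentially many hard solutions into one instance. Two further published results are needed.

- **Random restrictions** (Rossman [13]; see also [11]). Choose a subcube $Q$ of $\{0,1\}^n$ by independently leaving each coordinate free with probability $\rho$ and otherwise fixing it uniformly. Let $h$ have a circuit of constant depth $d$ and size $s\ge2$. For every positive integer $t$, the probability that $h|_Q$ has decision-tree depth at least $t$ is at most $(K\rho\log^d s)^t$, where $K$ depends only on $d$.
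- **Sauer–Shelah lemma** [14, 15]. If $V\subseteq\{0,1\}^n$ and $|V|>\sum_{a<m}\binom na$, then $V$ takes all $2^m$ patterns on some set of $m$ coordinates.

Simplifying a circuit by a restriction and then defeating the resulting local map is a method from work on extractors, notably by Viola [16] and by Chattopadhyay and Li [5]. Random low-degree polynomials are used for related purposes in [2, 10].

**Theorem 3.** There is a polynomial-time checkable relation $R$ with $\mathrm{Enum}\cdot R\in\mathbf{Del}^{\mathrm c}\cdot\mathbf{AC}^0\setminus\mathbf{Del}_{\mathbf P}\cdot\mathbf{AC}^0$.

*Proof.* An instance is a polynomial $f$ of degree at most 4 over $\mathbb F_2$ in $u_1,\dots,u_n$. It is given by the $N=(n+1)^4$ coefficients of the products $u_au_bu_cu_e$ with $0\le a,b,c,e\le n$, where $u_0=1$. For each $u\in\{0,1\}^n$, the solutions are

- the *padding* pairs $(u,1),\dots,(u,N)$, and
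- the *answer* $(u,N+1+f(u))$, where $f(u)$ is read as the integer 0 or 1.

Second components are written in binary with a fixed length. All solutions then have the same length $\ell$, and $\ell\le2n$ for large $n$.

For the upper bound, go through the words $u$ in lexicographic order. Together with $(u,j)$, store the sum of the first $j$ terms of $f$ at $u$. After $(u,N)$, output the answer. Each step is in $\mathbf{AC}^0$ and uses one bit of memory.

For the lower bound, suppose there is a memoryless enumerator with precomputation, and let $n$ be large. Let $f$ range over the multilinear polynomials of degree at most 4, with one fixed encoding for each. Hardwiring the precomputed word gives a successor circuit $C_f$ of constant depth and size $n^{O(1)}$, with bounds independent of $f$.

A *pattern* is a tuple $(i,\beta,j,Q,g)$, where $i\in[n]$, $\beta\in\{0,1\}$, $j\in[N+2]$, $Q$ is a subcube, and each bit of $g:Q\to\{0,1\}^\ell$ has a decision tree of depth less than 20. There are $2^{O(n\log n)}$ patterns.

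Given $f$, a pattern makes the *prediction* "$f(v)=b$" whenever some $u\in Q$ satisfies both of the following:

- $(u,j)$ is a padding pair, or it is an answer with $u_i\ne\beta$;
- $g(u)=(v,N+1+b)$ with $v_i=\beta$ and $b\in\{0,1\}$.

The pattern *fits* $f$ if it makes at least $2^{\sqrt n/3}$ distinct predictions and all its predictions are true.

*Every $f$ is fitted by some pattern.* At least $2^n-1$ answers $(v,\cdot)$ have a predecessor $(u,j)$ in the enumeration. This predecessor is a padding pair or an answer with $u\neq v$. In either case the two conditions above hold for some $i$ and $\beta$, with $C_f(\cdot,j)$ in place of $g$. By the pigeonhole principle, a single triple $(i,\beta,j)$ serves a set $U$ of at least
$$\frac{2^n-1}{2n(N+2)}\ge \frac{2^n}{n^6}$$
words $u$, and these have distinct successors.

Choose $Q$ at random with $\rho=n^{-1/2}$. Call $Q$ *bad* if its dimension is less than $\sqrt n/2$, or if some bit of $C_f(\cdot,j)|_Q$ has decision-tree depth at least 20. By the Chernoff bound and the restriction theorem, $Q$ is bad with probability at most
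$$e^{-\sqrt n/8}+2n\cdot n^{-10}(\log n)^{O(1)}\le n^{-7}.$$
The expected value of $|U\cap Q|/|Q|$ is $|U|/2^n\ge n^{-6}$. So some $Q$ that is not bad satisfies
$$|U\cap Q|\ge (n^{-6}-n^{-7})\,2^{\sqrt n/2}\ge2^{\sqrt n/3}.$$
Take $g=C_f(\cdot,j)|_Q$. The words of $U\cap Q$ give distinct predictions, and all predictions are true because $C_f$ maps solutions to solutions.

*A fixed pattern fits few $f$.* Choose $f$ uniformly and write
$$f=r+(u_i+\beta+1)\,q,$$
where $r$ and $q$ do not involve $u_i$. Then $r$ and $q$ are independent and uniform among the multilinear polynomials in the other variables of degree at most 4 and at most 3, respectively. Since $f(u)=r(u)$ whenever $u_i\ne\beta$, the predictions depend only on $r$.

Fix $r$. The pattern can fit only if its predictions are consistent and concern a set $V$ of at least $2^{\sqrt n/3}$ points. All these points have $v_i=\beta$, so the predictions prescribe $q|_V$.

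Let $m=\lfloor\sqrt n/(3\log_2(n+1))\rfloor$. Then $|V|\ge(n+1)^m>\sum_{a<m}\binom na$, so $V$ takes all patterns on some $m$ coordinates, none of which is $i$. The $\binom m3$ cubic monomials in these coordinates are linearly independent as functions on $V$. Hence the linear map $q\mapsto q|_V$ has rank at least $\binom m3$, and the pattern fits with probability at most $2^{-\binom m3}$.

Since every $f$ is fitted, a union bound over the patterns gives $1\le2^{O(n\log n)-\binom m3}$. But $\binom m3=\Omega(n^{3/2}/\log^3n)$, a contradiction for large $n$. ∎

## 6 Conclusion

By Theorem 1, precomputation strictly enlarges each of the four classes obtained by allowing no, constant, polynomial or unrestricted memory. Theorem 2 gives the hierarchy without precomputation, and Theorem 3 gives $\mathbf{Del}_{\mathbf P}\cdot\mathbf{AC}^0\subsetneq\mathbf{Del}^{\mathrm c}_{\mathbf P}\cdot\mathbf{AC}^0$. Thus every inclusion marked as strict in the class diagram of [6] holds unconditionally, with a polynomial-time checkable witness.

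Our arguments do not separate constant from polynomial memory when precomputation is allowed. Nor do they settle the conjecture of [6] that Horn formulas have no memoryless $\mathbf{AC}^0$ enumerator with precomputation. The proof of Theorem 1 uses the fact that the closure of a set is the union of the closures of its elements, and this fails once an implication has two premises.
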